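# A small ultrafilter number at a singular cardinal from Cohen and Prikry forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah bounded the ultrafilter number of a singular cardinal by two true cofinalities. They deduced that a singular cardinal $\kappa$ can satisfy $\mathfrak u_\kappa=\kappa^+$ while $2^\kappa$ is arbitrarily large. We give short proofs of both results. For the second, Cohen forcing over an indestructible supercompact followed by Prikry forcing suffices, provided the normal measure is chosen suitably. No iteration of dominating forcings, extender-based forcing, instance of GCH or pcf theory is needed.

## 1. Results and earlier proofs

An ultrafilter on $\lambda$ is *uniform* if all its members have size $\lambda$. For $A,B\subseteq\lambda$, write $A\subseteq^*B$ if $|A\setminus B|<\lambda$. A subfamily of an ultrafilter is a *base* for it, or *generates* it, if every member of the ultrafilter almost contains a member of the subfamily. The least size of a base of a uniform ultrafilter on $\lambda$ is $\mathfrak u_\lambda$. The bases constructed below work for true inclusion as well.

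The main theorem of Garti and Shelah [9] and its consistency corollary are as follows.

**Theorem A.** *Let $\lambda$ be a strong limit cardinal of cofinality $\rho<\lambda$, and let $E$ be a uniform ultrafilter on $\rho$. Let $\langle\lambda_i:i<\rho\rangle$ be regular cardinals tending to $\lambda$. Suppose each $\lambda_i$ carries a uniform ultrafilter $U_i$ generated by a $\subseteq^*$-decreasing sequence $\langle A_{i,\alpha}:\alpha<\theta_i\rangle$. Then*
$$\mathfrak u_\lambda\le \operatorname{tcf}\Big(\prod_{i<\rho}\lambda_i,<_E\Big)\cdot\operatorname{tcf}\Big(\prod_{i<\rho}\theta_i,<_E\Big).$$

**Theorem B.** *Let $\kappa$ be supercompact, let $\rho<\kappa$ be an infinite regular cardinal, and let $\tau>\kappa$ be a cardinal. There is a forcing extension, preserving all cardinals $\ge\kappa$, in which $\kappa$ is a strong limit of cofinality $\rho$, $\mathfrak u_\kappa=\kappa^+$ and $2^\kappa\ge\tau$.*

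The corollary as stated in [9] follows from the case $\rho=\omega$. Uncountable cofinality is indicated there in a remark, and we prove that case too.

### Earlier proofs

The proof of Theorem A in [9] defines a family of sets and verifies in two stages that it generates a uniform filter and then an ultrafilter. The shortest version I know is that of Cummings and Morgan [5, §2]. It keeps the two stages and also computes the exact character. Generalizations appear in [6] and [1].

The original proof of Theorem B rests on the forcing construction of [8], which Honzik and Stejskalová review and clarify in [12, §3]. It has five steps:

1. Make a Laver-type preparation adapted to a strategically closed dominating forcing.
2. Iterate that forcing, proving the chain condition and the preservation of supercompactness.
3. Transfer two true cofinalities through Prikry forcing.
4. Use GCH at a sequence of measurables to obtain decreasing generating sequences.
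5. Apply Theorem A.

Later constructions [7, 6, 5, 1] use extender-based forcing together with an analysis of scales or similar objects in the extension. They achieve things not attempted here. For example, [6] reaches $\aleph_\omega$ and finds the exact consistency strength of $\mathfrak u_\lambda<2^\lambda$ at a singular strong limit. In the other direction, Wu [15], building on Gitik, shows that $\mathfrak u_\lambda>\lambda^+$ is consistent at a singular strong limit.

### What is new

For Theorem A we use essentially the generating sets of [9], but define the ultrafilter first, as a limit of the $U_i$. This classical device removes the first stage of the proof. It also isolates a criterion, Lemma 1, that involves neither scales nor decreasing sequences.

The principal simplification is in Theorem B. We add the pieces of the base directly, as values of Cohen functions, and make them work by choosing the measure (Lemma 2). This replaces the dominating iteration and its special preparation. It also makes both scales, the GCH assumptions and the decreasing sequences unnecessary.

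The idea of choosing an ultrafilter that makes Cohen functions cofinal is familiar on $\omega$ from Canjar [3]; see Benhamou and Switzer [2] for related work at measurables. Altering a generic on the target side of an embedding goes back to Woodin (see [4]). Gitik and Sharon [11] use such alterations to prescribe values at $\kappa$.

Apart from textbook facts about supercompactness, Cohen forcing and Prikry forcing (Radin forcing when $\rho>\omega$), we use two standard results.

* **Laver's theorem** [13]. If $\kappa$ is supercompact, there is a $\kappa$-c.c. forcing after which $\kappa$ is supercompact and remains so in every $\kappa$-directed closed extension. For a given $\rho<\kappa$, the forcing can be taken $\rho^+$-closed.
* **The lifting lemma** [4, §9]. Let $j:V\to N$ be elementary, let $G$ be $P$-generic over $V$, and let $H$ be $j(P)$-generic over $N$ with $j[G]\subseteq H$. Then $\dot x^G\mapsto j(\dot x)^H$ is an elementary embedding $V[G]\to N[H]$ that extends $j$ and sends $G$ to $H$.

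## 2. Proof of Theorem A

Call a set *homogeneous for $X$* if it is contained in $X$ or disjoint from $X$.

**Lemma 1.** *Let $\lambda$ be singular of cofinality $\rho$, and let $\langle\lambda_i:i<\rho\rangle$ be infinite cardinals below $\lambda$ tending to $\lambda$. Let $E$ and $U_i$ be uniform ultrafilters on $\rho$ and $\lambda_i$. Let $\mathcal C\subseteq\prod_{i<\rho}U_i$. Suppose that for each $X\subseteq\lambda$ there is $c\in\mathcal C$ such that $c(i)$ is homogeneous for $X$ for $E$-almost all $i$. Then $\mathfrak u_\lambda\le|\mathcal C|\cdot2^\rho$.*

*Proof.* The limit ultrafilter
$$D=\{X\subseteq\lambda:\{i:X\cap\lambda_i\in U_i\}\in E\}$$
is uniform, since each member has size at least $\lambda_i$ for unboundedly many $i$. It contains the sets $\bigcup_{i\in Y}c(i)$ for $c\in\mathcal C$ and $Y\in E$. Given $X\in D$, take $c$ as in the hypothesis. For almost all $i$, the set $c(i)$ meets $X$ and is homogeneous for $X$, so $c(i)\subseteq X$. Hence these unions form a base. ∎

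*Proof of Theorem A.* Take families $\mathcal F\subseteq\prod\lambda_i$ and $\mathcal G\subseteq\prod\theta_i$ that are cofinal modulo $E$ and whose sizes are the two true cofinalities. Let $\mathcal C$ consist of the functions
$$i\mapsto A_{i,g(i)}\setminus f(i)\qquad(f\in\mathcal F,\ g\in\mathcal G).$$

Given $X\subseteq\lambda$, let $X_i$ be whichever of $\lambda_i\cap X$ and $\lambda_i\setminus X$ lies in $U_i$. Since $A_{i,\alpha}\subseteq^*X_i$ for all large $\alpha<\theta_i$, some $g\in\mathcal G$ makes $A_{i,g(i)}\setminus X_i$ bounded in $\lambda_i$ for almost all $i$. Some $f\in\mathcal F$ dominates these bounds modulo $E$. Then $A_{i,g(i)}\setminus f(i)\subseteq X_i$ for almost all $i$.

Lemma 1 gives $\mathfrak u_\lambda\le|\mathcal F|\cdot|\mathcal G|\cdot2^\rho$. Finally $2^\rho<\lambda\le|\mathcal F|$, because fewer than $\lambda$ members of $\prod\lambda_i$ have pointwise supremum below $\lambda_i$ for all large $i$. ∎

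## 3. Choosing the measure

We turn to Theorem B. Apply Laver's theorem with a $\rho^+$-closed preparation, then add $\tau$ Cohen subsets of $\kappa$. Call the resulting model $V$. In it $2^\kappa\ge\tau$, and the supercompactness of $\kappa$ is still indestructible by $\kappa$-directed closed forcing.

For $\xi<\kappa$, let $\mu_\xi$ be the least measurable cardinal above $\xi$. A supercompact is a limit of measurables, so $\mu_\xi<\kappa$. Fix a $\mu_\xi$-complete uniform ultrafilter $W_\xi$ on $\mu_\xi$.

Let $P$ be the set of partial functions $p$ on $\kappa^+\times\kappa$ with $|p|<\kappa$ and $p(\alpha,\xi)\in W_\xi$, ordered by extension. This Cohen forcing is $\kappa$-directed closed, and it is $\kappa^+$-c.c. by the $\Delta$-system lemma. We identify a generic filter with its union $g$, and put
$$c_\alpha(\xi)=g(\alpha,\xi),\qquad g_\alpha=g\restriction(\alpha\times\kappa).$$

Work in $V[g]$, where the $W_\xi$ are still $\mu_\xi$-complete ultrafilters. Let $\Pi=\prod_{\xi<\kappa}W_\xi$. Then $|\Pi|=2^\kappa$. By the chain condition, each member of $\Pi$ lies in some $V[g_\alpha]$ with $\alpha<\kappa^+$.

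**Lemma 2.** *In $V[g]$ there is a normal measure $U$ on $\kappa$ such that for every $f\in\Pi$ there is $\alpha<\kappa^+$ with*
$$\{\xi<\kappa:c_\alpha(\xi)\subseteq f(\xi)\}\in U.$$

*Proof.* Take a $2^\kappa$-supercompactness ultrapower $j:V[g]\to M$. Thus $j$ has critical point $\kappa$, $j(\kappa)>2^\kappa$, and $M$ is closed under $2^\kappa$-sequences. Let $N$ be the union of the images under $j$ of the rank initial segments of $V$. By elementarity, $j\restriction V:V\to N$ is elementary, $h=j(g)$ is $j(P)$-generic over $N$, and $M=N[h]$.

Put $W=j(\langle W_\xi:\xi<\kappa\rangle)(\kappa)$. In $M$ this ultrafilter is $\mu$-complete for a measurable $\mu>\kappa$, and $\mu>(2^\kappa)^M=2^\kappa$. By the closure of $M$,

$$W\text{ is closed under intersections of }2^\kappa\text{ sets in }V[g].\tag{1}$$

*Prescribing values at $\kappa$.* Let $a=\langle A_\beta:\beta<\delta\rangle$ be any sequence of members of $W$, with $\delta\le\kappa^+$. Obtain $h^a$ from $h$ by changing the value at $(j(\beta),\kappa)$ to $A_\beta$, for each $\beta<\delta$.

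The old and the new values on these coordinates form two partial functions in $M$ of size less than $j(\kappa)$. Since $j(P)$ is $j(\kappa)$-closed in $N$, both belong to $N$. Swapping the old and new value at each of these coordinates is therefore an automorphism of $j(P)$ in $N$, and it takes $h$ to $h^a$. So $h^a$ is generic over $N$ and $N[h^a]=M$.

A condition $p\subseteq g$ has domain contained in $\kappa^+\times\gamma$ for some $\gamma<\kappa$. Hence $j(p)$ has domain contained in $j(\kappa^+)\times\gamma$, where nothing was changed, and so $j(p)\subseteq h^a$. The lifting lemma extends $j\restriction V$ to an elementary embedding $j_a:V[g]\to M$ with $j_a(g)=h^a$. For $\beta<\delta$ we have

$$j_a(c_\beta)(\kappa)=A_\beta,\qquad\text{and}\qquad j_a=j_{a\restriction\beta}\ \text{ on }V[g_\beta].\tag{2}$$

The second assertion holds because the two embeddings agree on $V$ and on $g_\beta$.

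*The recursion.* Define $a=\langle A_\alpha:\alpha<\kappa^+\rangle$ in $V[g]$ by
$$A_\alpha=\bigcap\{\,j_{a\restriction\alpha}(f)(\kappa):f\in\Pi\cap V[g_\alpha]\,\}.$$
The sequence $\langle W_\xi:\xi<\kappa\rangle$ lies in $V$, where $j_{a\restriction\alpha}$ agrees with $j$. So each set being intersected belongs to $W$, and $A_\alpha\in W$ by (1).

Let $U=\{Z\subseteq\kappa:\kappa\in j_a(Z)\}$, a normal measure in $V[g]$. Given $f\in\Pi$, choose $\alpha$ with $f\in V[g_\alpha]$. By (2),
$$j_a(c_\alpha)(\kappa)=A_\alpha\subseteq j_{a\restriction\alpha}(f)(\kappa)=j_a(f)(\kappa).$$
This says that $\{\xi:c_\alpha(\xi)\subseteq f(\xi)\}\in U$. ∎

## 4. Proof of Theorem B for countable cofinality

Force over $V[g]$ with Prikry forcing for $U$. A condition is a pair $(s,H)$, where the stem $s$ is a finite subset of $\kappa$ and $H\in U$ lies above $s$. We use the following standard facts [10, §1.1].

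* The forcing preserves cardinals and adds no bounded subsets of $\kappa$.
* For every stem $s$, each statement of the forcing language is decided by some $(s,H)$. This is the Prikry property.
* The generic sequence $\langle\kappa_n:n<\omega\rangle$ is cofinal in $\kappa$, and each member of $U$ contains a tail of it.
* A condition $(s,H)$ is in the generic filter exactly when $s$ is an initial segment of the sequence and $H$ contains the rest.

**Lemma 3.** *For each $X\subseteq\kappa$ in the Prikry extension, there is $f\in\Pi$ (so $f\in V[g]$) such that $f(\kappa_n)$ is homogeneous for $X$ for all large $n$.*

*Proof.* Work in $V[g]$ with a name $\dot X$ for $X$. For each stem $s$ with maximum $\xi$, the Prikry property and $\kappa$-completeness give $H_s\in U$ and $x_s\subseteq\mu_\xi$ such that
$$(s,H_s)\Vdash\dot X\cap\mu_\xi=\check x_s.$$
Fewer than $\mu_\xi$ stems have maximum $\xi$, so some $f(\xi)\in W_\xi$ is homogeneous for all the corresponding sets $x_s$.

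By normality, $\{\eta:\eta\in H_s\text{ whenever }\max s<\eta\}$ belongs to $U$, so it contains a tail of the generic sequence. Hence for all large $n$ the condition $(s,H_s)$ with $s=\{\kappa_0,\dots,\kappa_n\}$ is in the generic filter. For such $n$ we have $X\cap\mu_{\kappa_n}=x_s$, so $f(\kappa_n)$ is homogeneous for $X$. ∎

In the extension, $\kappa$ is a strong limit of cofinality $\omega$ and $2^\kappa\ge\tau$. Let $E$ be any uniform ultrafilter on $\omega$, and put
$$\lambda_n=\mu_{\kappa_n},\qquad U_n=W_{\kappa_n},\qquad \mathcal C=\{\langle c_\alpha(\kappa_n):n<\omega\rangle:\alpha<\kappa^+\}.$$
Given $X\subseteq\kappa$, take $f$ from Lemma 3 and then $\alpha$ from Lemma 2. For all large $n$, the set $c_\alpha(\kappa_n)$ is contained in $f(\kappa_n)$ and is therefore homogeneous for $X$. Lemma 1 gives
$$\mathfrak u_\kappa\le\kappa^+\cdot2^{\aleph_0}=\kappa^+.$$

The reverse inequality is the usual diagonal argument. Given at most $\kappa$ subsets of $\kappa$, each of size $\kappa$, list them as $\langle B_\alpha:\alpha<\kappa\rangle$ with each repeated $\kappa$ times. Recursively choose $y_\alpha,z_\alpha\in B_\alpha$, all distinct. Both $\{y_\alpha:\alpha<\kappa\}$ and its complement meet every $B_\alpha$ in $\kappa$ points. So the $B_\alpha$ do not form a base of an ultrafilter.

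This proves Theorem B for $\rho=\omega$, and with it the corollary of [9]. ∎

## 5. Uncountable cofinality

Let $\rho>\omega$. Sections 2 and 3 are unchanged. We replace Prikry forcing by Radin forcing [14], as presented in [10, §5.1].

Use the measure sequence of length $\rho$ derived from the $2^\kappa$-supercompactness embedding $j_a$ of Lemma 2. Its first measure is $U$. Let $F$ be the intersection of its measures, a $\kappa$-complete filter on $V_\kappa$. It concentrates on *points* $x$ that are ordinals or measure sequences of length less than $\rho$. Each point has a critical point $\kappa(x)<\kappa$, where $\kappa(\xi)=\xi$ for an ordinal $\xi$. We use only points with $\kappa(x)>\rho$.

A condition is a pair $(s,H)$ with $H\in F$. The stem $s$ is a finite sequence of points, each non-ordinal one carrying a measure-one set of its own. All points occurring after an entry, including those in later measure-one sets, have larger critical point than that entry. One extends a condition by shrinking measure-one sets and inserting points from them. An inserted non-ordinal point carries a subset of the set it was taken from.

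Call $s$ a *$\xi$-stem* if its last entry is the ordinal $\xi$. Such stems lie in $V_{\xi+\omega}$, so there are fewer than $\mu_\xi$ of them. We use these standard facts.

* The forcing preserves cardinals and makes $\kappa$ a strong limit of cofinality $\rho$.
* The set $C$ of ordinal entries of conditions in the generic filter is unbounded in $\kappa$. Each member of $U$ contains a tail of $C$.
* If $H_\xi\in F$ for all $\xi<\kappa$, then the diagonal intersection $\{x:x\in H_\xi\text{ for all }\xi<\kappa(x)\}$ is in $F$.
* Any condition can be extended to decide a given statement just by shrinking its measure-one sets.

**Lemma 4.** *For each $X\subseteq\kappa$ in the Radin extension, there is $f\in\Pi$ such that $f(\xi)$ is homogeneous for $X$ for all large $\xi\in C$.*

*Proof.* Work in $V[g]$ with a name $\dot X$, and fix $\xi<\kappa$. For each $\xi$-stem $s$ and each $\eta<\mu_\xi$, choose a set $H$ such that $(s,H)$ decides "$\eta\in\dot X$", if there is one. Let $H_\xi\in F$ lie above $\xi$ and be contained in all the chosen sets.

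Each condition $(s,H_\xi)$ with $s$ a $\xi$-stem divides $\mu_\xi$ into three parts: the ordinals it forces into $\dot X$, those it forces out, and the rest. Choose $f(\xi)\in W_\xi$ lying within one part of each of these partitions.

We claim that each such $(s,H_\xi)$ forces $f(\xi)$ to be homogeneous for $\dot X$. Any extension of it has the form $(t^\frown u,K)$ with $t$ a $\xi$-stem. Fix $\eta\in f(\xi)$. Shrink the measure-one sets in $t$ to obtain $t'$ such that some $(t',H)$ decides "$\eta\in\dot X$". Then $(t',H_\xi)$ decides it too. By the choice of $f(\xi)$, this condition forces $f(\xi)\subseteq\dot X$ or forces $f(\xi)\cap\dot X=\emptyset$. The condition $({t'}^\frown u,K)$ extends both $(t',H_\xi)$ and $(t^\frown u,K)$. The claim follows by density.

Also by density, the generic filter contains some $(s_0,H)$ with $H$ inside the diagonal intersection of the $H_\xi$. Let $\xi\in C$ lie above $s_0$. The generic filter contains an extension $(t^\frown u,K)$ of $(s_0,H)$ with $t$ a $\xi$-stem. Every point occurring after $t$ belongs to $H$ and lies above $\xi$, so it belongs to $H_\xi$. Thus this condition extends $(t,H_\xi)$, and the claim applies. ∎

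In the extension, choose an increasing sequence $\langle\kappa_i:i<\rho\rangle$ in $C$ that is cofinal in $\kappa$, and a uniform ultrafilter $E$ on $\rho$. Since cardinals are preserved, each $W_{\kappa_i}$ extends to a uniform ultrafilter $U_i$ on $\lambda_i=\mu_{\kappa_i}$.

By Lemmas 4 and 2, the family of functions $\langle c_\alpha(\kappa_i):i<\rho\rangle$, for $\alpha<\kappa^+$, satisfies the hypothesis of Lemma 1. Hence $\mathfrak u_\kappa\le\kappa^+\cdot2^\rho=\kappa^+$. The diagonal argument of Section 4 gives equality, and $2^\kappa\ge\tau$ still holds. This completes the proof of Theorem B. ∎

## References

1. T. Benhamou and S. Jirattikansakul, *A small ultrafilter number at every singular cardinal*, Acta Math. Hungar. 171 (2023), 12–38.
2. T. Benhamou and C. B. Switzer, *Eventual capture on a measurable cardinal*, arXiv:2511.07411.
3. M. Canjar, *Countable ultraproducts without CH*, Ann. Pure Appl. Logic 37 (1988), 1–79.
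4. J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
5. J. Cummings and C. Morgan, *Ultrafilters on singular cardinals of uncountable cofinality*, arXiv:1907.11765.
6. S. Garti, M. Gitik and S. Shelah, *Cardinal characteristics at $\aleph_\omega$*, Acta Math. Hungar. 160 (2020), 320–336.
7. S. Garti, M. Magidor and S. Shelah, *On the spectrum of characters of ultrafilters*, Notre Dame J. Form. Log. 59 (2018), 371–379.
8. S. Garti and S. Shelah, *A strong polarized relation*, J. Symbolic Logic 77 (2012), 766–776.
9. S. Garti and S. Shelah, *The ultrafilter number for singular cardinals*, Acta Math. Hungar. 137 (2012), 296–301; arXiv:1201.1713.
10. M. Gitik, *Prikry-type forcings*, in Handbook of Set Theory, Springer, 2010.
11. M. Gitik and A. Sharon, *On SCH and the approachability property*, Proc. Amer. Math. Soc. 136 (2008), 311–320.
12. R. Honzik and Š. Stejskalová, *Small $\mathfrak u(\kappa)$ at singular $\kappa$ with compactness at $\kappa^{++}$*, arXiv:1910.14391.
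13. R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. 29 (1978), 385–388.
14. L. B. Radin, *Adding closed cofinal sequences to large cardinals*, Ann. Math. Logic 22 (1982), 243–261.
15. F. Wu, *A large ultrafilter number at $\aleph_\omega$*, arXiv:2611.17643.
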